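\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newenvironment{subproof}{\par\noindent{\it Proof of claim}.\ }{\hfill$\lozenge$\par\medskip}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Spanning subdigraphs of bounded chromatic number that keep most of the arc-connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bang-Jensen, Havet, Kriesell and Yeo proved that every graph $G$ has a spanning $r$-partite subgraph of edge-connectivity at least $(1-\frac1r)\lambda(G)$. For digraphs, they preserved $k$-arc-connectivity with $2k+1$ parts, and asked whether a fixed number $r\geq 3$ of parts is enough when the arc-connectivity is much larger than $k$.

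We prove that there is an absolute constant $C$ such that, for every $r$, every digraph $D$ has a spanning $r$-partite subdigraph $H$ with $\lambda(H)\geq (1-\frac{C}{r})\lambda(D)$. This is best possible apart from the value of $C$, which must be at least $3$. We also prove that $49$ parts suffice to keep a constant fraction of the arc-connectivity. For three parts the answer is negative: there are simple digraphs of arbitrarily high vertex-connectivity with no spanning $2$-arc-connected $3$-partite subdigraph.

\smallskip
\noindent{\bf Keywords:} Arc-connectivity; spanning subdigraph; chromatic number; uncrossing; arc-disjoint branchings; mixed characteristic polynomial.
\end{abstract}

\section{Introduction}

By classical observations of Erd\H{o}s and Lov\'asz, the vertices of a graph can be split into $r$ parts so that each vertex has at most a $1/r$ fraction of its edges inside its own part. Bang-Jensen, Havet, Kriesell and Yeo extended this from degrees to the edge-connectivity $\lambda$, and also obtained a result for digraphs.

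\begin{theorem}[Bang-Jensen et al.~\cite{BHKY}]\label{thm:old}\
\begin{itemize}
\item[(a)] For $r\geq 2$, every graph $G$ has a spanning $r$-partite subgraph $H$ with $\lambda(H)\geq (1-\frac1r)\lambda(G)$.
\item[(b)] If $D$ is a digraph with $\lambda(D)\geq k$, then some spanning $(2k+1)$-partite subdigraph $H$ of $D$ has $\lambda(H)\geq k$.
\end{itemize}
\end{theorem}

In (b) the number of parts grows with $k$, whereas in (a) it may be fixed. For degrees in digraphs, a fixed number of parts is known to be enough. With $r$ parts one can keep a $1-\frac2r$ fraction of every out-degree~\cite{Alon,KS}, or a $1-\frac4r$ fraction of every semi-degree~\cite{BHKY}. For connectivity, two parts are not enough, since arbitrarily highly connected digraphs may have no spanning strong bipartite subdigraph~\cite{BBHY}. This led to the following question.

\begin{question}[Bang-Jensen et al.~\cite{BHKY}]\label{q:g}
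Given $r\geq 3$ and $k$, is there a number $g(k,r)$ such that $\lambda(D)\geq g(k,r)$ forces a spanning $r$-partite subdigraph $H$ with $\lambda(H)\geq k$?
\end{question}

Theorem~\ref{thm:old}~(b) answers this for $r\geq 2k+1$. The complexity of related problems has since been studied in~\cite{BY}, but to our knowledge no single value of $r$ was known to work for all $k$. Our main result is the directed analogue of Theorem~\ref{thm:old}~(a). Throughout the paper, $C=2^{19}$. We have not optimized this constant.

\begin{theorem}\label{thm:main}
For every positive integer $r$, every digraph $D$ has a spanning $r$-partite subdigraph $H$ with $\lambda(H)\geq \left(1-\frac{C}{r}\right)\lambda(D)$.
\end{theorem}

Far fewer than $C$ parts are needed to keep a constant fraction.

\begin{theorem}\label{thm:49}
Every digraph $D$ has a spanning $49$-partite subdigraph $H$ with $\lambda(H)\geq \lambda(D)/C$. Hence $g(k,r)\leq Ck$ for all $k$ and all $r\geq 49$.
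\end{theorem}

We prove Theorem~\ref{thm:49} in Section~\ref{sec:const} by elementary linear algebra. The proof combines the uncrossing of minimum cuts, as used by Jain~\cite{Jain} and Goemans~\cite{Goemans}, with the floating colours of Beck and Fiala~\cite{BF} and the colour reduction of Linial~\cite{Linial}. On its own, this method loses an $O(1/\sqrt r)$ fraction of the arc-connectivity. In Section~\ref{sec:main} we reach $O(1/r)$. The additional ingredients are an approximate uncrossing lemma for directed cuts that are nearly minimum, and the method of Marcus, Spielman and Srivastava~\cite{MSS}.

\medskip

Section~\ref{sec:ex} contains two constructions. The first shows that Question~\ref{q:g} has a negative answer for $r=3$ and every $k\geq 2$. It also settles, negatively, the question from~\cite{BHKY} of whether high arc-connectivity forces two arc-disjoint out-branchings whose union is bipartite.

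\begin{theorem}\label{thm:three}
For every positive integer $K$, there is a simple $K$-strong digraph in which no spanning $3$-partite subdigraph is $2$-arc-connected, and no spanning bipartite subdigraph contains two arc-disjoint out-branchings.
\end{theorem}

The second shows that the loss in Theorem~\ref{thm:main} has the right order, and that $C$ cannot be replaced by a number smaller than $3$.

\begin{proposition}\label{prop:upper}
Let $m\geq 1$ be an integer and let $\varepsilon>0$. There are digraphs $D$, with parallel arcs and with $\lambda(D)$ arbitrarily large, in which every spanning $3m$-partite subdigraph $H$ has $\lambda(H)\leq (1-\frac1m+\varepsilon)\lambda(D)$.
\end{proposition}

We do not settle Question~\ref{q:g} for $4\leq r\leq 48$; see Section~\ref{sec:open}.

\section{Terminology and preliminaries}

Digraphs are finite and loopless and have at least two vertices. Parallel arcs are allowed, and a digraph without them is {\bf simple}. Let $D=(V,A)$ be a digraph and let $X\subseteq V$. We write $A\langle X\rangle$ for the set of arcs with both ends in $X$, and $A^+(X)$ for the set of arcs leaving $X$. We put $d^+(X)=|A^+(X)|$ and denote by $\ba_X\in\mathbb{R}^A$ the incidence vector of $A^+(X)$. The {\bf arc-connectivity} $\lambda(D)$ is the minimum of $d^+(X)$ over all non-empty proper subsets $X$ of $V$. We call $D$ {\bf $\mathbf{K}$-strong} if $|V|>K$ and deleting fewer than $K$ vertices always leaves a strongly connected digraph. The {\bf converse} of $D$ is obtained by reversing all arcs.

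An {\bf $\mathbf{r}$-colouring} is an arbitrary map from $V$ to a set of $r$ colours. An arc is {\bf monochromatic} if its ends have the same colour. Deleting the monochromatic arcs leaves a spanning $r$-partite subdigraph.

A {\bf weighting} is a map $w:A\to\mathbb{R}_{\geq 0}$. We write $w^+(X)$ for the total weight of $A^+(X)$, and $\lambda(w)$ for the minimum of $w^+(X)$ over all non-empty proper subsets $X$. Let $M\subseteq A$. A colouring is {\bf $\mathbf{(M,w)}$-proper} if every monochromatic arc of $M$ has weight zero. A weighting $w'$ is a {\bf $\boldsymbol{\gamma}$-modification} of $w$ on $M$ if
\[
\lambda(w')\geq\lambda(w),\qquad w'\leq\gamma w \text{ on } M,\qquad w'=w\text{ on } A\setminus M.
\]
When modifications are made one after another, their factors multiply.

An {\bf in-branching} is a spanning tree with all arcs directed towards a root, and an {\bf out-branching} is the converse of one.

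\begin{theorem}[Edmonds~\cite{Edmonds}]\label{thm:edmonds}
For every vertex $s$ of a digraph $D$, there are $\lambda(D)$ arc-disjoint in-branchings with root $s$.
\end{theorem}

All matrices are real and symmetric. We write $P\preceq Q$ if $Q-P$ is positive semidefinite, and $\|\cdot\|$ for the Euclidean and operator norms. The {\bf mixed characteristic polynomial} of positive semidefinite matrices $Q_1,\ldots,Q_N$ is
\[
\mu[Q_1,\ldots,Q_N](x)=\prod_{i=1}^N\Big(1-\frac{\partial}{\partial z_i}\Big)\det\Big(xI+\sum_{i=1}^N z_iQ_i\Big)\Big|_{z_1=\cdots=z_N=0}.
\]
Its roots are real~\cite{MSS}, and we denote the largest one by $\rho(Q_1,\ldots,Q_N)$. The definition gives $\rho(cQ_1,\ldots,cQ_N)=c\,\rho(Q_1,\ldots,Q_N)$ for $c>0$.

\begin{theorem}[Marcus et al.~\cite{MSS}, Br\"and\'en~\cite{Branden}, Cohen~\cite{Cohen}]\label{thm:mss}
Let $Q_1,\ldots,Q_N$ be positive semidefinite matrices of the same size.
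\begin{itemize}
\item[(a)] If $\sum_iQ_i=I$ and $\tr Q_i\leq\tau$ for all $i$, then $\rho(Q_1,\ldots,Q_N)\leq(1+\sqrt{\tau})^2$.
\item[(b)] If $Q_i$ is the average of finitely many positive semidefinite matrices, then it can be replaced by one of them without increasing $\rho$.
\item[(c)] $\|\sum_iQ_i\|\leq\rho(Q_1,\ldots,Q_N)$.
\end{itemize}
\end{theorem}

Part (a) is \cite[Theorem 5.1]{MSS}. Part (b) is the interlacing step of~\cite{MSS}, which applies because $\mu$ is real-rooted and affine in each $Q_i$; see \cite[Sections 2 and 3]{Branden}. Part (c) is proved in \cite[Section 5]{Branden} and in~\cite{Cohen}.

\section{Highly arc-connected subdigraphs with a constant number of parts}\label{sec:const}

Our first lemma is a standard uncrossing argument (compare~\cite{Goemans,Jain}). We include the proof because we need the bound on every subset of the vertices.

\begin{lemma}\label{lem:rank}
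Let $w$ be a weighting with $\lambda(w)\geq k$, and call a non-empty proper subset $X$ of $V$ {\bf tight} if $w^+(X)=k$. Let $\emptyset\neq S\subseteq V$, and let $F\subseteq A\langle S\rangle$ consist of arcs of positive weight. Then the restrictions to $F$ of the vectors $\ba_X$, with $X$ tight, span a space of dimension less than $3|S|$.
\end{lemma}

\begin{proof}
We may delete all arcs of weight zero. The {\bf sides} of a set are the set and its complement. Two sets {\bf cross} if each side of one meets each side of the other. Suppose that two tight sets $X,Y$ cross. The vector $\ba_X+\ba_Y-\ba_{X\cap Y}-\ba_{X\cup Y}$ is non-negative, and its inner product with $w$ is at most $0$. Hence $X\cap Y$ and $X\cup Y$ are tight and
\begin{equation}\label{eq:uncross}
\ba_X+\ba_Y=\ba_{X\cap Y}+\ba_{X\cup Y}.
\end{equation}

Let $\mathcal F$ be a maximal family of pairwise non-crossing tight sets. We show that $\ba_X$ lies in the span of $\{\ba_Y:Y\in\mathcal F\}$ for every tight $X$, by induction on the number of members of $\mathcal F$ that cross $X$. If there are none, then $X\in\mathcal F$. Otherwise let $Y\in\mathcal F$ cross $X$, and consider any $Z\in\mathcal F$ that does not cross $X$. Some side of $Z$ lies in a side of $X$, and some side of $Z$ lies in a side of $Y$. These are the same side of $Z$, because a side of $X$ and a side of $Y$ cannot cover $V$. It follows that $Z$ crosses neither $X\cap Y$ nor $X\cup Y$. As $Y$ does not cross these two sets either, the induction hypothesis applies to both, and (\ref{eq:uncross}) completes the step.

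For $Z\subseteq S$, let $\bb_Z$ be the restriction of $\ba_Z$ to $F$. The restriction of $\ba_X$ is then $\bb_{X\cap S}$. Let $W$ be the span of the $2|S|$ vectors $\bb_{\{v\}}$ and $\bb_{S\setminus\{v\}}$, $v\in S$. We have $\bb_\emptyset=\bb_S=0$ and
\[
\bb_Z-\bb_{S\setminus Z}=\sum_{v\in Z}(\bb_{\{v\}}-\bb_{S\setminus\{v\}})\in W.
\]
So, besides $W$, we need only one vector for each bipartition $\{X\cap S,S\setminus X\}$, $X\in\mathcal F$, in which both parts have at least two vertices. Fix $s\in S$ and take from each such bipartition the part that avoids $s$. These parts form a laminar family of proper subsets of $S\setminus\{s\}$, each of size at least $2$. There are thus at most $\max\{0,|S|-3\}<|S|$ of them.
\end{proof}

The next lemma moves all weight off the monochromatic arcs of $M$ without lowering the connectivity.

\begin{lemma}\label{lem:list}
Let $w$ be a weighting, let $M\subseteq A$ and let $t\geq 7$. Suppose that each vertex $v$ has a list $L(v)$ of $t$ colours, and that $|L(u)\cap L(v)|\leq 1$ for every arc $uv\in M$ of positive weight. Then there are a $(1-6/t)^{-1}$-modification $w'$ of $w$ on $M$ and an $(M,w')$-proper colouring in which each vertex has a colour from its list.
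\end{lemma}

\begin{proof}
Put $\gamma=(1-6/t)^{-1}$ and $k=\lambda(w)$. Call an arc $e=uv\in M$ {\bf dangerous} if $w(e)>0$ and $L(u)\cap L(v)\neq\emptyset$, and in that case let $i(e)$ be the common colour. Only dangerous arcs will have their weights changed.

We maintain the set $S$ of uncoloured vertices, numbers $x_{v,i}\in[0,1]$ for $v\in S$ and $i\in L(v)$, and a weighting $w'$, such that:
\begin{itemize}
\item[(i)] $\sum_{i\in L(v)}x_{v,i}=3$ for every $v\in S$;
\item[(ii)] every dangerous arc $e=uv\in A\langle S\rangle$ with $w'(e)>0$ satisfies
\begin{equation}\label{eq:weight}
w'(e)=\gamma\, w(e)\,\big(1-x_{u,i(e)}-x_{v,i(e)}\big);
\end{equation}
\item[(iii)] $\lambda(w')\geq k$ and $w'\leq\gamma w$.
\end{itemize}
We start with $S=V$, $w'=w$ and all $x_{v,i}$ equal to $3/t$. While $S\neq\emptyset$, we perform one of the following two steps.

\smallskip\noindent{\it Colouring step.} If $x_{v,i}=1$ for some $v\in S$ and $i\in L(v)$, give $v$ the colour $i$ and remove it from $S$. By (ii), every dangerous arc $e$ with $i(e)=i$ that joins $v$ to a vertex of $S$, in either direction, has $w'(e)=0$. The weights of the arcs incident with $v$ will never change again.

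\smallskip\noindent{\it Moving step.} Otherwise, by (i), each $v\in S$ has at least four variables strictly between $0$ and $1$. Consider the vectors $y=(y_{v,i})$ that vanish wherever $x$ does and satisfy $\sum_i y_{v,i}=0$ for every $v\in S$. They form a space of dimension at least $3|S|$. Let $F$ be the set of dangerous arcs $e\in A\langle S\rangle$ with $w'(e)>0$. Replace $x$ by $x+\theta y$, update the weights on $F$ by (\ref{eq:weight}), and keep all other weights. The change in the weights is linear in $\theta y$. By Lemma~\ref{lem:rank}, applied to the current $w'$, fewer than $3|S|$ homogeneous linear equations on $y$ ensure that all tight sets stay tight. Choose a solution $y\neq0$. Take $\theta\geq 0$ as large as possible subject to all variables lying in $[0,1]$, all weights being non-negative, and $\lambda(w')\geq k$. Then (i)--(iii) still hold.

\smallskip
In a moving step, a positive variable reaches $0$ or $1$, or a positive weight reaches $0$, or a new set becomes tight. Variables and weights equal to $0$ stay equal to $0$, and tight sets stay tight. So a colouring step occurs after finitely many moving steps, and eventually all vertices are coloured.

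Let $e\in M$ be monochromatic. If $w(e)=0$, then $w'(e)=0$. Otherwise $e$ is dangerous and both its ends have colour $i(e)$. Its weight was then fixed at $0$ when the first of its ends was coloured.
\end{proof}

Write $q\xrightarrow{t}q'$ if a set of size $q'$ has $q$ subsets of size $t$, any two of which share at most one element. Suppose that this holds with $t\geq7$ and that we have an $(M,w)$-proper colouring with at most $q$ colours. As in~\cite{Linial}, we give each colour class its own subset as a list. Lemma~\ref{lem:list} then reduces the number of colours to $q'$ at the price of a $(1-6/t)^{-1}$-modification.

For a prime power $p\geq t$, the graphs of the $p^2$ functions $x\mapsto ax+b$ over $\mathbb{F}_p$, restricted to $t$ fixed values of $x$, show that
\begin{equation}\label{eq:lines}
p^2\xrightarrow{t}tp.
\end{equation}

\begin{theorem}\label{thm:reduce}
Let $w$ be a weighting, let $M\subseteq A$ and let $J\geq5$ be an integer. Then there are a $(1-24\cdot2^{-J})^{-1}$-modification $w'$ of $w$ on $M$ and an $(M,w')$-proper $4^J$-colouring.
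\end{theorem}

\begin{proof}
Start by giving all vertices different colours, out of $4^N$ colours for some $N\geq J$. For $j=N,N-1,\ldots,J+1$, apply (\ref{eq:lines}) with $p=2^j$ and $t=2^{j-2}$. This takes us from $4^j$ to $4^{j-1}$ colours with the factor $(1-24\cdot2^{-j})^{-1}$. The theorem follows, since
\[
\prod_{j>J}(1-24\cdot2^{-j})\geq1-\sum_{j>J}24\cdot2^{-j}=1-24\cdot2^{-J}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:49}]
Apply Theorem~\ref{thm:reduce} with $M=A$, $w\equiv1$ and $J=5$. This gives $1024$ colours and weights at most $4$. Continue with the reductions
\[
1024\xrightarrow{8}256\xrightarrow{7}112,\qquad121\xrightarrow{7}77,\qquad81\xrightarrow{7}63,\qquad64\xrightarrow{7}56\xrightarrow{7}49.
\]
The last one uses the $56$ lines of the affine plane of order $7$, and the others are instances of (\ref{eq:lines}). We obtain a $49$-colouring and a weighting $w'$ that vanishes on the monochromatic arcs, with $\lambda(w')\geq\lambda(D)$ and $w'\leq4\cdot4\cdot7^5<C$. Hence at least $\lambda(D)/C$ arcs that are not monochromatic leave every non-empty proper subset of $V$.
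\end{proof}

\section{Keeping all but an $O(1/r)$ fraction of the arc-connectivity}\label{sec:main}

In this section we write $\lambda=\lambda(D)$, and we may assume that $\lambda\geq1$. The {\bf excess} of a non-empty proper subset $X$ of $V$ is $\ex(X)=d^+(X)-\lambda$.

The colouring for Theorem~\ref{thm:main} will be a product of two colourings. The first has $\Theta(r)$ colours and protects the cuts of small excess. The second has a constant number of colours and is supplied by Theorem~\ref{thm:reduce}. To find the first, we need a version of Lemma~\ref{lem:rank} that covers all cuts, with an error proportional to the excess. Repeated uncrossing does not give this directly, because the excess may grow at each step; Klein, Olver and Yeoh~\cite{KOY} discuss the same obstacle for undirected graphs. We use instead a packing of branchings, in the spirit of Karger's use of tree packings~\cite{Karger}.

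Call a matrix $P$ indexed by $A\times A$ {\bf light} if $0\preceq P\preceq I$ and
\[
\sum_{e\in A\langle S\rangle}P_{ee}\leq2|S|\qquad\text{for every }S\subseteq V.
\]
A convex combination of light matrices is light.

\begin{lemma}\label{lem:approx}
For every $s\in V$ there is a light matrix $P$ such that
\[
\ba_X^{\top}(I-P)\ba_X\leq3\ex(X)\qquad\text{for every non-empty }X\subseteq V\setminus\{s\}.
\]
\end{lemma}

\begin{proof}
For an undirected tree $T$ on $V$, let $\mathcal X_T$ be the family of non-empty subsets of $V\setminus\{s\}$ that induce subtrees of $T$.

\begin{claim}\label{cl:tree}
There is a light matrix $P_T$ with $\ba_X^{\top}(I-P_T)\ba_X\leq\ex(X)$ for all $X\in\mathcal X_T$.
\end{claim}

\begin{subproof}
Let $\sigma$ be a linear order on $E(T)$. For an arc $e=uv$ of $D$, let $f(e)$ be the $\sigma$-smallest edge on the path in $T$ between $u$ and $v$. Let $U_\sigma\subseteq\mathbb{R}^A$ be the space of all vectors of the form
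\[
e=uv\ \longmapsto\ \alpha(u)-\beta(f(e)),\qquad\alpha\in\mathbb{R}^V,\ \beta\in\mathbb{R}^{E(T)},
\]
and let $\Pi_\sigma$ be the orthogonal projection onto $U_\sigma$.

We first check that $\Pi_\sigma$ is light. Fix a non-empty $S\subseteq V$ and delete the edges of $T$ in increasing order. If $e\in A\langle S\rangle$, then deleting $f(e)$ increases the number of components that meet $S$. So $f$ takes at most $|S|-1$ values on $A\langle S\rangle$, and the restriction of $U_\sigma$ to $A\langle S\rangle$ has dimension less than $2|S|$. The principal submatrix of $\Pi_\sigma$ on $A\langle S\rangle$ therefore has rank less than $2|S|$. Its eigenvalues are at most $1$, so its trace is less than $2|S|$.

Now $\ba_X^{\top}(I-\Pi_\sigma)\ba_X$ is the squared distance from $\ba_X$ to $U_\sigma$. By the minimax theorem, some convex combination of the matrices $\Pi_\sigma$ satisfies the claim, provided that for every probability distribution on $\mathcal X_T$ there is an order $\sigma$ with
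\begin{equation}\label{eq:minimax}
\EE\,\mathrm{dist}(\ba_X,U_\sigma)^2\leq\EE\,d^+(X)-\lambda.
\end{equation}

Fix such a distribution. For a vertex $v$, let $p(v)$ be the probability that $v\in X$. For an edge $f$ of $T$, let $p(f)$ be the probability that $f\subseteq X$, that is, that both its ends are in $X$. Let $\sigma$ order the edges by non-decreasing value of $p$. Define $\bu_X\in U_\sigma$ by
\[
\bu_X(e)=\mathbf{1}[u\in X]-\mathbf{1}[f(e)\subseteq X]\qquad(e=uv).
\]
Since $X$ induces a subtree, $u,v\in X$ implies $f(e)\subseteq X$. Thus
\[
\ba_X(e)-\bu_X(e)=\mathbf{1}[f(e)\subseteq X]-\mathbf{1}[u,v\in X]\in\{0,1\},
\]
and so
\begin{equation}\label{eq:error}
\EE\,\|\ba_X-\bu_X\|^2=\EE\,d^+(X)-\sum_{e=uv\in A}\big(p(u)-p(f(e))\big).
\end{equation}

For $0<\theta\leq1$, let $T_\theta$ be the subforest of $T$ formed by the vertices and edges on which $p\geq\theta$. It avoids $s$, so each of its $|V(T_\theta)|-|E(T_\theta)|$ components is left by at least $\lambda$ arcs of $D$. By the choice of $\sigma$, an arc $e=uv$ leaves a component of $T_\theta$ exactly when $p(f(e))<\theta\leq p(u)$. Also $p(f(e))\leq p(u)$, as the path from $u$ to $v$ contains an edge incident with $u$. Integrating over $\theta$ gives
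\begin{align*}
\sum_{e=uv\in A}\big(p(u)-p(f(e))\big)&\geq\lambda\int_0^1\big(|V(T_\theta)|-|E(T_\theta)|\big)\,d\theta\\
&=\lambda\Big(\sum_{v\in V}p(v)-\sum_{f\in E(T)}p(f)\Big)=\lambda.
\end{align*}
The last equality holds because every subtree has one more vertex than it has edges. Together with (\ref{eq:error}), this proves (\ref{eq:minimax}).
\end{subproof}

Let $T_1,\ldots,T_\lambda$ be the underlying trees of the in-branchings given by Theorem~\ref{thm:edmonds}, and put $P=\frac1\lambda\sum_iP_{T_i}$. Let $X\subseteq V\setminus\{s\}$ be non-empty. The number of components that $X$ induces in $T_i$ equals the number of arcs of the $i$th branching that leave $X$. These $\lambda$ positive integers sum to at most $d^+(X)$, so $X\notin\mathcal X_{T_i}$ for at most $\ex(X)$ indices $i$. For those indices we use the trivial bound $\ba_X^{\top}(I-P_{T_i})\ba_X\leq d^+(X)$, and for the others we use Claim~\ref{cl:tree}. Hence
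\[
\ba_X^{\top}(I-P)\ba_X\leq\ex(X)+\frac{\ex(X)}{\lambda}\,d^+(X).
\]
This is at most $3\ex(X)$ if $d^+(X)\leq2\lambda$. If $d^+(X)>2\lambda$, then the left-hand side is at most $d^+(X)<2\ex(X)$.
\end{proof}

\begin{lemma}\label{lem:spectral}
Let $B_e$, $e\in A$, be positive semidefinite matrices such that $\sum_eB_e\preceq I$ and $\sum_{e\in A\langle S\rangle}\tr B_e\leq4|S|$ for all $S\subseteq V$. For every positive integer $q$, there is a $q$-colouring whose set $M$ of monochromatic arcs satisfies $\|\sum_{e\in M}B_e\|\leq15/q$.
\end{lemma}

\begin{proof}
Every non-empty set $S$ contains a vertex whose incident arcs in $A\langle S\rangle$ have total trace at most $8$. Removing such vertices one at a time, we find an ordering $v_1,\ldots,v_n$ of $V$ with $\tr Q_i\leq8$ for all $i$, where $Q_i$ is the sum of $B_e$ over the arcs between $v_i$ and $\{v_1,\ldots,v_{i-1}\}$. Write $I-\sum_eB_e$ as a sum of positive semidefinite matrices $Q_{n+1},\ldots,Q_N$ of trace at most $8$. By Theorem~\ref{thm:mss}~(a),
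\[
\rho(Q_1/q,\ldots,Q_N/q)\leq(1+\sqrt8)^2/q<15/q.
\]

We colour $v_1,\ldots,v_n$ in this order. When we reach $v_i$, let $Q_{i,c}$ be the sum of $B_e$ over the arcs between $v_i$ and the earlier vertices of colour $c$. Then $Q_i/q$ is the average of the $q$ matrices $Q_{i,c}$. By Theorem~\ref{thm:mss}~(b), there is a colour $c$ such that replacing $Q_i/q$ by $Q_{i,c}$ in the current list of $N$ matrices does not increase $\rho$. Make this replacement and give $v_i$ the colour $c$. At the end, the first $n$ matrices sum to $\sum_{e\in M}B_e$ and the others are positive semidefinite. Theorem~\ref{thm:mss}~(c) now gives the bound.
\end{proof}

\begin{lemma}\label{lem:first}
For every positive integer $q$, there is a $q$-colouring whose set $M$ of monochromatic arcs satisfies
\[
|M\cap A^+(X)|\leq\frac{60}{q}\,d^+(X)+4\ex(X)
\]
for every non-empty proper subset $X$ of $V$.
\end{lemma}

\begin{proof}
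Fix $s\in V$. Let $P$ and $P'$ be given by Lemma~\ref{lem:approx} for $D$ and for its converse, where each arc is identified with its reverse. Let $p_e$ and $p'_e$ be their columns indexed by $e$, and let $B_e$ be the block-diagonal matrix with blocks $p_ep_e^{\top}$ and $p'_e(p'_e)^{\top}$. We have $\sum_ep_ep_e^{\top}=P^2\preceq I$ and $\|p_e\|^2=(P^2)_{ee}\leq P_{ee}$, and likewise for $P'$. So Lemma~\ref{lem:spectral} applies, and we take the colouring that it provides.

Suppose that $s\notin X$. Write $\ba_X=y+z$, where $y=P\ba_X$. Then
\[
\sum_{e\in M}y_e^2=\ba_X^{\top}\Big(\sum_{e\in M}p_ep_e^{\top}\Big)\ba_X\leq\frac{15}{q}\,d^+(X).
\]
As $(I-P)^2\preceq I-P$, we also have $\|z\|^2\leq3\ex(X)$. Therefore
\[
|M\cap A^+(X)|=\sum_{e\in M}(y_e+z_e)^2\leq\sum_{e\in M}\Big(4y_e^2+\frac43z_e^2\Big)\leq\frac{60}{q}\,d^+(X)+4\ex(X).
\]
If $s\in X$, then $A^+(X)$ is the set of arcs that leave $V\setminus X$ in the converse of $D$, and the same argument applies with $P'$.
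\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $r>C$. Put $q=\lfloor r/2^{14}\rfloor\geq32$. Let $c_1$ be the $q$-colouring from Lemma~\ref{lem:first}, and let $M$ be its set of monochromatic arcs. Let $w$ be equal to $\frac34$ on $M$ and to $1$ elsewhere. If $d^+(X)\geq\frac43\lambda$, then $w^+(X)\geq\lambda$. For any other non-empty proper subset $X$,
\[
w^+(X)=d^+(X)-\frac14|M\cap A^+(X)|\geq\lambda-\frac{15}{q}\,d^+(X)\geq\Big(1-\frac{20}{q}\Big)\lambda.
\]
Thus $\lambda(w)\geq(1-20/q)\lambda$.

Theorem~\ref{thm:reduce} with $J=7$ gives a $\frac{16}{13}$-modification $w'$ of $w$ on $M$ and an $(M,w')$-proper $2^{14}$-colouring $c_2$. Since $\frac{16}{13}\cdot\frac34<1$, we have $w'\leq1$ on all arcs. The colouring $v\mapsto(c_1(v),c_2(v))$ uses at most $r$ colours, and $w'$ vanishes on its monochromatic arcs. So the spanning $r$-partite subdigraph $H$ formed by the other arcs satisfies
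\[
\lambda(H)\geq\lambda(w')\geq\lambda(w)\geq\Big(1-\frac{20}{q}\Big)\lambda.
\]
Finally, $20/q\leq32/(q+1)<2^{19}/r$.
\end{proof}

\section{Digraphs whose low chromatic subdigraphs lose arc-connectivity}\label{sec:ex}

In both constructions, the only way out of a set $Z$ is along long paths. The vertices on these paths have so many other arcs that their colours are restricted.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $Y$ be a set of $3K$ vertices, with arcs in both directions between any two of them. A {\bf block} is attached to $Y$ as follows.
\begin{itemize}
\item Take a set $Z_0$ of $3K$ new vertices, again with all possible arcs between them. For each $K$-subset $U$ of $Z_0$, add $2K$ new vertices with out-neighbourhood $U$. Let $Z$ consist of $Z_0$ and these vertices.
\item Add $K$ vertex-disjoint directed paths from $Z_0$ to $Y$ with new internal vertices. For each pair of $K$-sets $U\subseteq Z$ and $W\subseteq Y$, each path has two consecutive internal vertices of {\bf type} $(U,W)$. It has no other internal vertices.
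\item Give each vertex of type $(U,W)$ an arc to every vertex of $U$ and an arc from every vertex of $W$.
\end{itemize}
Let $D$ be obtained by attaching three disjoint blocks to $Y$. This digraph is simple.

Delete fewer than $K$ vertices from $D$, and consider what remains of a block and of $Y$. The sets $Y$ and $Z_0$ still induce non-empty complete digraphs, and one of the $K$ paths is intact. Each vertex of $Z\setminus Z_0$ has an out-neighbour in $Z_0$. Each internal path vertex has an out-neighbour in $Z$ and an in-neighbour in $Y$. Each vertex of $Z$ has an in-neighbour inside the intact path. So every vertex can reach $Y$ and can be reached from $Y$. Hence $D$ is $K$-strong.

We use the following observation about colourings of $D$.
\begin{itemize}
\item[$(*)$] If each of the $K$ paths of a block contains a monochromatic arc, then some non-empty subset of the block is left only by monochromatic arcs.
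\end{itemize}
Indeed, take $Z$ together with the initial part of each path, up to the tail of a monochromatic arc.

Suppose that the arcs that are not monochromatic in some $3$-colouring form a $2$-arc-connected spanning subdigraph $H$, and consider any block. There are monochromatic $K$-sets $U_1\subseteq Z_0$ and $W\subseteq Y$. The $2K$ vertices added for $U_1$ avoid the colour of $U_1$, so they include a monochromatic $K$-set $U_2$ of another colour. Choose $U\in\{U_1,U_2\}$ whose colour differs from that of $W$. A vertex of type $(U,W)$ has just one out-neighbour outside $U$ and just one in-neighbour outside $W$. Its in- and out-degree in $H$ are at least $2$, so it has the third colour. Thus each of the $K$ paths contains a monochromatic arc, and $(*)$ shows that $H$ is not strong, a contradiction.

Suppose next that, for some $2$-colouring, there are two arc-disjoint in-branchings without monochromatic arcs. Consider a block that contains neither root. Choose a monochromatic $K$-set $U\subseteq Z_0$ and any $K$-set $W\subseteq Y$. Each vertex of type $(U,W)$ is the tail of two arcs of the branchings, so its colour is the one not used on $U$. The set given by $(*)$ then contains no root and is left by neither branching, a contradiction.

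The converse of $D$ therefore has all the required properties.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $\ell>m$ be a sufficiently large integer, and let $n\geq1/\varepsilon$ be any integer. Put $\varphi=\ell!\binom{\ell}{2}$ and $K=n\varphi$. A {\bf bundle} consists of $K/m$ parallel arcs. Take regular tournaments on disjoint sets $Z$ and $Y$ of size $2m+1$, and replace each arc by a bundle. Both resulting digraphs are $K$-arc-connected, since a cut of such a tournament has at least $2m$ arcs, half of them in each direction. Fix $z\in Z$ and $y\in Y$.

Add $n$ {\bf tracks}, each built as follows. Take new vertices $b_1,\ldots,b_N$, divided into {\bf segments} of $\ell^2$ consecutive vertices, with one segment for each pair of $m$-sets $U\subseteq Z$ and $W\subseteq Y$. Each vertex of that segment gets a bundle to every vertex of $U$ and a bundle from every vertex of $W$. Put $b_i=z$ for $i\leq0$ and $b_i=y$ for $i>N$. For $1\leq j<\ell$ and $1-j\leq i\leq N$, add $\ell!(\ell-j)/j$ {\bf track arcs} from $b_i$ to $b_{i+j}$. We say that these arcs {\bf cover} the $j$ positions $i,\ldots,i+j-1$.

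Each of the positions $0,\ldots,N$ is covered by exactly $\varphi$ arcs of the track. Each of $b_1,\ldots,b_N$ is entered and left by the same number of track arcs, and this number is at most $\varphi$. So each track contains $\varphi$ arc-disjoint paths from $z$ to $y$, which gives $K$ such paths in all. Every track vertex has $K$ arcs in bundles to $Z$ and $K$ arcs in bundles from $Y$. It follows that the resulting digraph $D$ has $\lambda(D)\geq K$. Equality holds, because the vertices of $Z\setminus\{z\}$ have out-degree $K$.

Suppose that the arcs that are not monochromatic in some $3m$-colouring form a spanning subdigraph $H$ with $\lambda(H)>(1-\frac1m+\varepsilon)K$. Then no vertex of out-degree at most $(1+\varepsilon)K$ in $D$ is the tail of a monochromatic bundle, and the same holds for in-degrees and heads. In particular, each of $Z\setminus\{z\}$ and $Y\setminus\{y\}$ receives $2m$ different colours. Choose $m$-sets $U\subseteq Z$ and $W\subseteq Y$ that together receive $2m$ different colours. Track vertices have in- and out-degree at most $K+\varphi\leq(1+\varepsilon)K$. Hence, in each track, the segment for $(U,W)$ uses only the remaining $m$ colours.

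This segment contains $\ell^2-\ell+1$ windows of $\ell$ consecutive vertices. By convexity, each window contains at least $\ell(\ell-m)/(2m)$ pairs of vertices with the same colour. A pair at distance $j<\ell$ lies in at most $\ell-j$ windows. The arcs joining it cover $\ell!(\ell-j)$ positions, counted with multiplicity, all among the $\ell^2-1$ positions inside the segment. So some position is covered by at least
\[
\frac{\ell^2-\ell+1}{\ell^2-1}\cdot\ell!\cdot\frac{\ell(\ell-m)}{2m}
=\frac{\ell^2-\ell+1}{\ell^2-1}\cdot\frac{\ell-m}{\ell-1}\cdot\frac{\varphi}{m}
\geq\Big(\frac1m-\varepsilon\Big)\varphi
\]
monochromatic arcs, as $\ell$ is large. Choose such a position $g$ in each track, and let $X$ consist of $Z$ and the corresponding vertices $b_1,\ldots,b_g$ of all tracks. The arcs leaving $X$ are the $K$ arcs that cover the chosen positions. At most $(1-\frac1m+\varepsilon)K$ of them belong to $H$, a contradiction.
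\end{proof}

\section{Final remarks and open questions}\label{sec:open}

By Theorems~\ref{thm:49} and~\ref{thm:three}, the least $r$ such that $g(k,r)$ exists for all $k$ lies between $4$ and $49$. The upper bound comes from the need for lists of size $7$ in Lemma~\ref{lem:list}, and we see no reason for it to be sharp.

\begin{question}
Does $g(k,4)$ exist for every $k$?
\end{question}

By Theorem~\ref{thm:main} and Proposition~\ref{prop:upper}, the fraction of the arc-connectivity that must be lost with $r$ parts is $\Theta(1/r)$ in the worst case. We have not determined the best constant. Our constructions leave room for the following exact counterpart of Theorem~\ref{thm:old}~(a), which would also answer the previous question.

\begin{question}
Does every digraph $D$ have, for every $r\geq4$, a spanning $r$-partite subdigraph $H$ with $\lambda(H)\geq(1-\frac3r)\lambda(D)$?
\end{question}

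\begin{thebibliography}{99}

\bibitem{Alon} N. Alon. Splitting digraphs. {\it Combin. Probab. Comput.} 15 (2006), 933--937.

\bibitem{BBHY} J. Bang-Jensen, S. Bessy, F. Havet and A. Yeo. Bipartite spanning sub(di)graphs induced by 2-partitions. {\it J. Graph Theory} 92 (2019). arXiv:1707.09400.

\bibitem{BHKY} J. Bang-Jensen, F. Havet, M. Kriesell and A. Yeo. Low chromatic spanning sub(di)graphs with prescribed degree or connectivity properties. {\it J. Graph Theory} 99 (2022). arXiv:2008.05272.

\bibitem{BY} J. Bang-Jensen and A. Yeo. The complexity of finding low chromatic spanning sub(di)graphs with prescribed connectivity properties. {\it Theoret. Comput. Sci.} (2023).

\bibitem{BF} J. Beck and T. Fiala. ``Integer-making'' theorems. {\it Discrete Appl. Math.} 3 (1981), 1--8.

\bibitem{Branden} P. Br\"and\'en. Hyperbolic polynomials and the Kadison--Singer problem. arXiv:1809.03255.

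\bibitem{Cohen} M. B. Cohen. Improved spectral sparsification and Kadison--Singer for sums of higher-rank matrices. Lecture at the Banff International Research Station, 2016.

\bibitem{Edmonds} J. Edmonds. Edge-disjoint branchings. In {\it Combinatorial Algorithms} (R. Rustin, ed.), 1973, 91--96.

\bibitem{Goemans} M. X. Goemans. Minimum bounded degree spanning trees. In {\it Proc. 47th FOCS}, 2006, 273--282.

\bibitem{Jain} K. Jain. A factor 2 approximation algorithm for the generalized Steiner network problem. {\it Combinatorica} 21 (2001), 39--60.

\bibitem{Karger} D. R. Karger. Minimum cuts in near-linear time. {\it J. ACM} 47 (2000), 46--76.

\bibitem{KOY} N. Klein, N. Olver and Z. S. Yeoh. Thin trees for near minimum cuts. arXiv:2605.12669.

\bibitem{KS} F. Knox and R. \v{S}\'amal. Linear bound for majority colourings of digraphs. {\it Electron. J. Combin.} 25 (2018).

\bibitem{Linial} N. Linial. Locality in distributed graph algorithms. {\it SIAM J. Comput.} 21 (1992), 193--201.

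\bibitem{MSS} A. W. Marcus, D. A. Spielman and N. Srivastava. Interlacing families II: Mixed characteristic polynomials and the Kadison--Singer problem. {\it Ann. of Math.} 182 (2015), 327--350.

\end{thebibliography}

\end{document}
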